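\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\title[A complete system of integral formulas]{A complete system of integral formulas for distributions of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all integral formulas for distributions on closed Riemannian manifolds whose integrand is a continuous function of the two second fundamental forms and the curvature tensor. They have an explicit basis indexed by five integers, in which the formulas given by the generalized Newton transformation form a one--parameter subfamily. As an application, the theorem of Brito, Langevin and Rosenberg is extended to arbitrary codimension, with no assumption on the normal distribution.
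\end{abstract}

\maketitle

\section{Introduction}

The extrinsic geometry of a $p$--dimensional distribution $D$ of codimension $q$ on a Riemannian manifold $M$ is described by the shape operators $A_\alpha$ of $D$ and $B_i$ of $D^\perp$. At a single point these operators and the curvature tensor can be prescribed at will. On a closed manifold they are tied together by integral formulas, which are usually written in terms of the elementary symmetric functions $\sigma_r$.

Reeb \cite{Ree} showed that $\int_M\sigma_1=0$ for a transversally oriented foliation of codimension one. If $M$ has constant curvature $\kappa$ and $p$ is even, then by Asimov \cite{As} (for $2m=p$) and Brito, Langevin and Rosenberg \cite{BLR}
\begin{equation}\label{BLR}
\int_M\sigma_{2m}=\binom{p/2}{m}\kappa^m\,\vol(M).
\end{equation}
In arbitrary codimension, Walczak \cite{Wal} proved that the mixed scalar curvature satisfies
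\begin{equation}\label{Wal}
\int_M K(D,D^\perp)=2\int_M\Big(\sum_\alpha\sigma_2(A_\alpha)+\sum_i\sigma_2(B_i)\Big),
\end{equation}
and Brito and Naveira \cite{BN} extended \eqref{BLR} under the assumption that $D^\perp$ is totally geodesic. Formulas of higher order were derived from Newton transformations by Andrzejewski and Walczak \cite{AW1,AW2} and by Rovenski \cite{Rov}. Andrzejewski, Koz\l owski and Niedzia\l omski introduced the generalized Newton transformation of the system $(A_\alpha)$ and obtained, on any closed manifold, an integral formula for every multi--index $u$ \cite[Theorem 5.2]{AKN}. Later work uses other vector fields \cite{LW}, or carries \eqref{Wal} over to several distributions \cite{Rov2} and to $G$--structures \cite{Ni}; see also the book \cite{RW}.

Two questions arise. What is the full list of such formulas? What replaces \eqref{BLR} when $D^\perp$ is arbitrary? We answer both. Since every divergence integrates to zero, the first question needs a class of integrands. We take all continuous invariant functions of the two second fundamental forms and the curvature tensor. The formulas of \cite{AKN} belong to this class.

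In Section 2 we attach to $D$ five commuting double forms, and to each polynomial $P$ in them a vector field $Y_P$. Section 3 describes the invariant forms on the Grassmann bundle from which these fields come.

Section 4 contains the main results. The divergence of $Y_P$ involves no derivatives of the second fundamental forms or of the curvature, so each $P$ gives an integral formula (Theorem \ref{main1}). Conversely, every integral formula in our class is obtained in this way (Theorem \ref{main2}). The number of independent formulas is exactly
\begin{equation}\label{N}
N(p,q)=\sum_{c=0}^{\min(p,q)-1}\binom{\lfloor\frac{p-1-c}{2}\rfloor+2}{2}\binom{\lfloor\frac{q-1-c}{2}\rfloor+2}{2}.
\end{equation}
For instance, $N(3,3)=11$ and $N(p,p)\sim p^5/320$. We also determine the integrands whose integral does not depend on $D$, and we treat oriented distributions (Theorem \ref{main3}). Identities which hold only for integrable $D$ are not considered.

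In Section 5 we show that the formulas of \cite{AKN} which do not involve an orientation span $\lceil p/2\rceil$ of these $N(p,q)$ dimensions. Then we turn to space forms. We construct explicit homogeneous polynomials $\cH_m$ of degree $2m$ in the two second fundamental forms such that
\begin{equation*}
\int_M\cH_m=\kappa^m\,\vol(M)
\end{equation*}
for every distribution $D$, where $2m$ runs up to the smallest even number among $p$ and $q$. For $\kappa\ne0$ their multiples are the only nonconstant homogeneous invariant polynomials whose integral is independent of $D$ (Theorem \ref{thmH}). For $q=1$ this is \eqref{BLR}. A sharp bound for the rank of the covariant derivative of $D$ follows (Corollary \ref{rank}).

The tools are classical. We use double forms as in \cite{Ku}. For $q=1$ our invariant forms are of the kind introduced by Chern \cite{Ch}, and related forms occur in \cite{BN,FW,ABD}. The model for Theorem \ref{main2} is Gilkey's theorem \cite{Gi} on integrals which do not depend on the metric. The Appendix adapts the plane wave method from the theory of null Lagrangians \cite{BCO,Mu}.

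Manifolds, metrics and distributions are smooth, $p,q\ge1$, $n=p+q$, and
\begin{equation*}
i,j=1,\ldots,p;\qquad \alpha,\beta=p+1,\ldots,n;\qquad \mu,\nu,\rho=1,\ldots,n.
\end{equation*}

\section{Double forms of a distribution}

Let $(e_\mu)$ be a local orthonormal frame adapted to $D$, that is, $e_i\in D$ and $e_\alpha\in D^\perp$. Let $(\theta_\mu)$ be its dual and $\vol=\theta_1\wedge\ldots\wedge\theta_n$. Write $\nabla e_\mu=\sum\omega_{\mu\nu}\otimes e_\nu$ for the Levi--Civita connection. Then
\begin{equation}\label{structure}
d\theta_\mu=\sum\omega_{\mu\nu}\wedge\theta_\nu,\qquad
d\omega_{\mu\nu}=\sum\omega_{\mu\rho}\wedge\omega_{\rho\nu}-\Omega_{\mu\nu},
\end{equation}
where $\Omega_{\mu\nu}=\kappa\,\theta_\mu\wedge\theta_\nu$ in constant curvature $\kappa$. The restrictions of $\omega=(\omega_{i\alpha})$ to $D$ and to $D^\perp$ give the second fundamental forms of these distributions. We do not symmetrize them, so they include the integrability tensors. Let $\cT$ be the space of all systems $(\omega_{i\alpha})$ of covectors on $V=\mathbb R^n$, and $\cR$ the space of algebraic curvature tensors on $V$. An adapted frame at a point determines a pair $(\omega,R)\in\cT\times\cR$.

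A {\it double form} of type $(k,l)$ is a section of $\Lambda^kT^*M\otimes\Lambda^lTM$. Products and powers of double forms are always taken by the rule
\begin{equation*}
(\gamma\otimes w)(\gamma'\otimes w')=(\gamma\wedge\gamma')\otimes(w\wedge w').
\end{equation*}
Interchanging factors of types $(k,l)$ and $(k',l')$ produces the sign $(-1)^{kk'+ll'}$. A double form has {\it weight} $(r,s)$ if it takes values in $\Lambda^rD\otimes\Lambda^sD^\perp$. It then vanishes if $r>p$ or $s>q$.

A double form $U$ of type $(k,k)$ is an endomorphism of $\Lambda^kTM$, and $\tr U$ denotes its trace. In particular, $\tr A^k=k!\,\sigma_k(A)$ for $A$ of type $(1,1)$. Put $\theta'=\sum\theta_i\otimes e_i$, $\theta''=\sum\theta_\alpha\otimes e_\alpha$ and $\theta=\theta'+\theta''$. If $U$ has weight $(r,s)$, then
\begin{equation}\label{trace}
\frac{U\theta^{n-k}}{(n-k)!}=\frac{U(\theta')^{p-r}(\theta'')^{q-s}}{(p-r)!\,(q-s)!}=(\tr U)\,\vol\otimes e_1\cdots e_n.
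\end{equation}
Hence $\tr(U\theta')=(p-r)\tr U$ and $\tr(U\theta'')=(q-s)\tr U$.

We extend the shape operators to $TM$ by
\begin{equation*}
A_\alpha=-(\nabla e_\alpha)^\top=\sum_i\omega_{i\alpha}\otimes e_i,\qquad
B_i=-(\nabla e_i)^\perp=\sum_\alpha\omega_{\alpha i}\otimes e_\alpha,
\end{equation*}
and define the following double forms, which do not depend on the adapted frame:
\begin{gather*}
\phi=\sum\omega_{i\alpha}\otimes e_ie_\alpha,\qquad
\psi=\sum\omega_{i\alpha}\wedge\omega_{j\alpha}\wedge\omega_{j\beta}\otimes e_ie_\beta,\\
x=\sum A_\alpha^2,\qquad y=\sum B_i^2,\\
R_0=\tfrac12\sum\Omega_{ij}\otimes e_ie_j,\quad
R_1=\sum\Omega_{i\alpha}\otimes e_ie_\alpha,\quad
R_2=\tfrac12\sum\Omega_{\alpha\beta}\otimes e_\alpha e_\beta.
\end{gather*}
Thus $R=R_0+R_1+R_2$ is the curvature tensor. The five forms $x,y,R_0,R_1,R_2$ have type $(2,2)$ and commute with all double forms. Since $\phi$ has type $(1,2)$, we have $\phi^2=0$.

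The exterior covariant derivative splits as $d^\nabla=\bar d+\delta_++\delta_-$. Here $\bar d$ comes from the connection $\nabla^\top\oplus\nabla^\perp$, and $\delta_\pm$ are the algebraic operators which vanish on scalar forms and satisfy
\begin{equation*}
\delta_+e_i=-B_i,\quad\delta_+e_\alpha=0,\qquad\delta_-e_i=0,\quad\delta_-e_\alpha=-A_\alpha.
\end{equation*}
Each of these operators obeys the rule $\delta(UW)=(\delta U)W+(-1)^kU\,\delta W$ for $U$ of type $(k,l)$.

\begin{lemma}\label{deriv}
We have
\begin{align*}
\delta_-\phi&=x,&\delta_+\phi&=y,&\bar d\phi&=-R_1,\\
\delta_-x&=0,&\delta_+x&=2\psi,&\bar dx&=2\delta_-R_1,\\
\delta_-y&=-2\psi,&\delta_+y&=0,&\bar dy&=2\delta_+R_1.
\end{align*}
Moreover, $d^\nabla\theta=0$, $d^\nabla R=0$, $d^\nabla R_0=\delta_+R_0-\delta_-R_1$ and $d^\nabla R_2=\delta_-R_2-\delta_+R_1$.
\end{lemma}

\begin{proof}
The definitions give
\begin{align*}
\delta_-\phi&=\sum\omega_{i\alpha}\wedge\omega_{j\alpha}\otimes e_ie_j=x,\\
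\delta_+x&=\sum\omega_{i\alpha}\wedge\omega_{j\alpha}\wedge(\omega_{i\beta}\otimes e_\beta e_j+\omega_{j\beta}\otimes e_ie_\beta)=2\psi,
\end{align*}
and $\delta_-x=0$. At a given point we may assume $\omega_{ij}=\omega_{\alpha\beta}=0$. There $d\omega_{i\alpha}=-\Omega_{i\alpha}$, so $\bar d\phi=-R_1$ and
\begin{equation*}
\bar dx=2\sum\omega_{i\alpha}\wedge\Omega_{j\alpha}\otimes e_ie_j=2\delta_-R_1.
\end{equation*}
Exchanging $D$ and $D^\perp$ fixes $\phi$ and $R_1$ and changes the sign of $\psi$, which gives the rest of the table. The equations $d^\nabla\theta=0$ and $d^\nabla R=0$ express the absence of torsion and the second Bianchi identity. The components of $d^\nabla R=0$ of weights $(2,0)$ and $(0,2)$ are $\bar dR_0=-\delta_-R_1$ and $\bar dR_2=-\delta_+R_1$, and the last two formulas follow.
\end{proof}

For a polynomial $P=P(x,y,R_0,R_1,R_2)$ define the vector field $Y_P$ by
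\begin{equation*}
\eta(Y_P)=\tr(\eta\,\phi\,P),\qquad\eta\in T^*M,
\end{equation*}
and put $\Xi_P=\iota_{Y_P}\vol$. If $P$ is homogeneous of degree $m$ and $2m+2\le n$, then by \eqref{trace}
\begin{equation}\label{Xi}
\phi\,P\,\theta^{n-2m-2}=(n-2m-2)!\;\Xi_P\otimes e_1\cdots e_n.
\end{equation}
Let $\cP$ be the space of formal polynomials spanned by the monomials
\begin{equation}\label{monomials}
x^ay^bR_0^{c_0}R_1^{c_1}R_2^{c_2},\qquad 2a+2c_0+c_1<p,\quad 2b+2c_2+c_1<q.
\end{equation}
For any other monomial, $\phi P=0$ because of its weight. Counting the monomials with a fixed $c_1$ shows that $\dim\cP$ is the number $N(p,q)$ in \eqref{N}.

We shall need some test elements of $\cT$. For $1\le r\le p$ and $1\le s\le q$ define $\omega^{r,s}$ by
\begin{equation*}
\omega_{i,p+1}=\theta_i\quad(i\le r),\qquad\omega_{1\alpha}=\theta_\alpha\quad(p+2\le\alpha\le p+s),
\end{equation*}
the other entries being zero. Put $v=\sum_{i=2}^r\theta_i\otimes e_i$ and $w=\sum_{\alpha=p+2}^{p+s}\theta_\alpha\otimes e_\alpha$. Then $v^r=w^s=0$, and at $\omega^{r,s}$
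\begin{equation}\label{test}
\phi=\theta_1e_1e_{p+1}+ve_{p+1}+e_1w,\quad x=(v+\theta_1e_1)^2,\quad y=(w+\theta_1e_{p+1})^2.
\end{equation}

\begin{lemma}\label{indep}
If $P\in\cP$ and $Y_P=0$ for all $(\omega,R)\in\cT\times\cR$, then $P=0$.
\end{lemma}

\begin{proof}
Fix a monomial \eqref{monomials}. At $\omega^{2a+1,2b+1}$ the three terms of $\phi$ in \eqref{test} give
\begin{equation*}
\phi x^ay^b=(1+2a+2b)\,\theta_1e_1e_{p+1}v^{2a}w^{2b}.
\end{equation*}
Among the indices not used here choose disjoint pairs $(\mu,\nu)$: $c_0$ of the form $(i,j)$, $c_1$ of the form $(i,\alpha)$ and $c_2$ of the form $(\alpha,\beta)$. This is possible by \eqref{monomials}. Take
\begin{equation*}
\eta=\theta_{p+1},\qquad\omega=t\,\omega^{2a+1,2b+1},\qquad R=\sum t_{\mu\nu}\,\theta_\mu\wedge\theta_\nu\otimes e_\mu e_\nu,
\end{equation*}
the sum being over the chosen pairs. Consider the coefficient of $t^{2a+2b+1}\prod t_{\mu\nu}$ in $\tr(\eta\phi P)$. A monomial of $P$ can contribute only if it has the same $c_0,c_1,c_2$ and the same $a+b$. Its form part is then a multiple of the product of all the $\theta_\mu$ in use. The trace vanishes unless the vector part has the same indices, and this determines $a$ and $b$. So only the fixed monomial contributes, and it does so with the nonzero factor $\pm(1+2a+2b)(2a)!(2b)!\,c_0!\,c_1!\,c_2!$.
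\end{proof}

\section{Invariant forms on the Grassmann bundle}

Put $G=SO(n)$, $K=SO(p)\times SO(q)$ and $\widetilde K=O(p)\times O(q)$. Write $\mathfrak{so}(n)=\kk\oplus\m$, where $\m$ consists of the block off--diagonal matrices and has the standard basis $E_{i\alpha}$. Then $\cT=V^*\otimes\m$. For oriented $M$, the forms $\theta_\mu,\omega_{\mu\nu},\Omega_{\mu\nu}$ are defined on the frame bundle $SO(M)$, and an oriented distribution is a section of the Grassmann bundle $SO(M)/K$.

A {\it polynomial form} is a polynomial with constant coefficients in $\theta_\mu$, $\omega_{i\alpha}$ and $\Omega_{\mu\nu}$. Two of them are identified if they agree on $SO(M)$ for every $M$. Let $U^m$ be the finite--dimensional $O(n)$--module of maps $\cR\to\Lambda^mV^*$ given by polynomials in $\theta_\mu$ and $\Omega_{\mu\nu}$. The space of polynomial forms is $\bigoplus\Lambda^k\m^*\otimes U^m$. We call $k$ the {\it vertical} and $m$ the {\it horizontal degree}. The number of factors $\theta_\mu$ is the {\it $\theta$--degree}. It is well defined, being $m$ minus twice the degree in $R$.

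Pulling a polynomial form $\Psi$ back by a local frame amounts to substituting a pair $(\omega,R)$, and we denote the result by $\Psi(\omega,R)$. Graphs of linear maps $V\to\m$ are dense among the $n$--planes of $V\oplus\m$. Therefore, for each fixed $R$,
\begin{equation}\label{faithful}
\text{if $\deg\Psi\le n$ and $\Psi(\omega,R)=0$ for all $\omega$, then $\Psi=0$ at $R$.}
\end{equation}

We call $\Psi$ {\it invariant} if it is fixed by $K$. It then descends to the Grassmann bundle. We call it {\it twisted} if each element of $\widetilde K$ multiplies it by its determinant. For example, $\vol$ and $\Xi_P$ are twisted.

In the differential of an invariant form the terms containing $\omega_{ij}$ or $\omega_{\alpha\beta}$ cancel. By \eqref{structure} and the second Bianchi identity, $d=d_v+d_h$ on invariant forms, where
\begin{equation*}
d_vu=\sum\omega_{i\alpha}\wedge E_{i\alpha}u,\quad d_hu=0\quad(u\in U^m),\qquad
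d_v\omega_{i\alpha}=0,\quad d_h\omega_{i\alpha}=-\Omega_{i\alpha}.
\end{equation*}
Here $Eu$ is the derivative of $u$ under the rotation of frames by $\exp(tE)$. The operator $d_v$ raises the vertical degree and $d_h$ lowers it. Both preserve the $\theta$--degree and commute with the projection onto twisted forms.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item A twisted form of degree less than $n-1$ is zero. A twisted form of degree $n-1$ equals $\Xi_P$ for some $P\in\cP$.
\item A twisted $n$--form of vertical degree $n$ is zero.
\item For $m<n$, the $G$--invariant elements of $U^m$ have $\theta$--degree zero.
\item If $f(R)\vol\in U^n$ and $f$ is $O(n)$--invariant, then $f$ is a linear combination of the functions $\tr R^l$, $2l\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weyl's first fundamental theorem \cite{We}, a twisted form is a linear combination of complete contractions of the $\theta_\mu,\omega_{i\alpha},\Omega_{\mu\nu}$ with one volume tensor of $\mathbb R^p$ and one of $\mathbb R^q$. Following the contracted indices, we split such a contraction into strings. A string is a product of blocks of the matrices $\omega$ and $\Omega$. Either it is closed up to a trace, or each of its ends is joined to a $\theta_\mu$ or to a slot of a volume tensor. We attach $e_\mu$ to each end of the last kind. The strings become double forms, and the contraction is, up to sign, the coefficient of $e_1\cdots e_n$ in their product.

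Call $k-l$ the excess of a string of type $(k,l)$. The excesses add up to the degree of the form minus $n$. The empty string vanishes. Up to constant factors, the only other string of negative excess is $\phi$, whose excess is $-1$. The strings of excess zero are $\theta',\theta'',x,y,R_0,R_1,R_2$. Since $\phi^2=0$, the total excess is at least $-1$, with equality only for $\phi$ times a product of strings of excess zero. Together with \eqref{Xi} this proves (1).

In (2) only $\omega$ occurs and the total excess is zero. The possible products are $x^ay^b$ and $\phi\psi x^{a-1}y^{b-1}$, where $2a=p$ and $2b=q$. The forms $\phi x^{a-1}y^b$ and $\phi x^ay^{b-1}$ vanish because of their weights. Applying $\delta_-$ to the first and $\delta_+$ to the second, we get
\begin{equation*}
x^ay^b+2b\,\phi\psi x^{a-1}y^{b-1}=0,\qquad x^ay^b-2a\,\phi\psi x^{a-1}y^{b-1}=0.
\end{equation*}
So both products vanish.

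For (3) and (4) we apply Weyl's theorem to $SO(n)$ and $O(n)$. In a contraction without the volume tensor, a string containing $\theta$ has the form $\sum\theta_\mu\wedge(\Omega^s)_{\mu\nu}\wedge\theta_\nu$. It vanishes trivially for $s=0$, and by the first Bianchi identity for $s>0$. In a contraction with the volume tensor all excesses are nonnegative. Hence the degree is at least $n$, with equality only for $R^l\theta^{n-2l}$.
\end{proof}

\begin{lemma}\label{vertical}
Let $\Psi$ be an invariant form of vertical degree $k$, horizontal degree $m<n$ and $\theta$--degree $j>0$. If $d_v\Psi=0$, then $\Psi=d_v\Xi$ for an invariant form $\Xi$ with the same $m$ and $j$. If $\Psi$ is twisted, then $\Xi$ can be chosen twisted.
\end{lemma}

\begin{proof}
Let $U\subset U^m$ be the submodule of $\theta$--degree $j$. Then $(\Lambda\m^*\otimes U)^K$, with the differential $d_v$, is the complex of $G$--equivariant $U$--valued forms on the symmetric space $G/K$. Since $G$ is compact and connected, averaging shows that its cohomology is $(H^*(G/K)\otimes U)^G=H^*(G/K)\otimes U^G$ (see \cite{CE}). This is zero by Lemma \ref{weyl}(3). For the last claim, project onto twisted forms.
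\end{proof}

To treat $\theta$--degree zero we use the curvature forms of $\nabla^\top$ and $\nabla^\perp$,
\begin{equation*}
\bar\Omega_{ij}=\Omega_{ij}+\sum_\alpha\omega_{i\alpha}\wedge\omega_{j\alpha},\qquad
\bar\Omega_{\alpha\beta}=\Omega_{\alpha\beta}+\sum_i\omega_{i\alpha}\wedge\omega_{i\beta}.
\end{equation*}
Let $W$ be the relative Weil algebra. It consists of the $K$--invariant {\it formal} polynomials in the odd variables $\omega_{i\alpha}$ and the even variables $\Omega_{\mu\nu}=-\Omega_{\nu\mu}$, with $d$ given by the same formulas. Part (1) of the next lemma is due to H. Cartan \cite{Ca}.

\begin{lemma}\label{weil}
\begin{enumerate}
\item For $\Psi\in W$ let $C_\Psi$ be the invariant polynomial on $\kk$ obtained by putting $\omega_{i\alpha}=\Omega_{i\alpha}=0$. If $\Psi$ is closed, then $\Psi-C_\Psi(\bar\Omega)$ is exact. If $\Psi$ is exact, then $C_\Psi=0$.
\item If $\Psi\in W$ vanishes as a polynomial form, then its terms with at most $n/2$ factors $\Omega_{\mu\nu}$ vanish in $W$.
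\end{enumerate}
\end{lemma}

\begin{proof}
Use $\omega_{i\alpha}$, $\Omega_{i\alpha}$ and $\bar\Omega$ as generators. Let $h$ be the antiderivation with $h\Omega_{i\alpha}=-\omega_{i\alpha}$ and $h\omega_{i\alpha}=h\bar\Omega=0$. The operator $d_v+d_h$ annihilates $\bar\Omega$ and maps $\Omega_{i\alpha}$ to a polynomial in $\omega$ and $\bar\Omega$ with a factor $\omega$ in every term. Hence $C_{d\Psi}=0$, and $dh+hd$ multiplies each monomial by the number of its factors $\omega_{i\alpha},\Omega_{i\alpha}$. This proves (1).

For (2), let $c$ be a homogeneous polynomial of degree $l\le n/2$ such that $c(\Omega)=0$ for all $R\in\cR$. Take $R=\sum t_s\,\gamma_s\otimes\gamma_s$ with decomposable $2$--forms $\gamma_1,\ldots,\gamma_l$. The coefficient of $t_1\cdots t_l$ gives $c(\gamma_1,\ldots,\gamma_l)\,\gamma_1\wedge\ldots\wedge\gamma_l=0$ for the polarization of $c$. The wedge product is generically nonzero, so $c=0$.
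\end{proof}

\begin{proposition}\label{closed}
\begin{enumerate}
\item Every closed invariant polynomial $n$--form can be written as $d\Xi+C(\bar\Omega)+u$, where $\Xi$ is an invariant polynomial form, $C$ is an invariant polynomial on $\kk$ and $u\in(U^n)^G$.
\item Every closed twisted $n$--form can be written as $d\Xi_P+u$, where $P\in\cP$ and $u\in(U^n)^G$ is twisted.
\item If $P\in\cP$ and $d\Xi_P=0$, then $P=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Proof of} (1). We may assume that the form $\Psi$ has a fixed $\theta$--degree $j$. Let $j>0$, and let $\Psi_k$ be the component of highest vertical degree $k$. Then $d_v\Psi_k=0$. If $k>0$, Lemma \ref{vertical} gives $\Psi_k=d_v\Xi$, and $\Psi-d\Xi$ has smaller vertical degree. Repeating this, we arrive at $u\in(U^n)^K$ with $d_vu=0$. Such a $u$ is $G$--invariant.

Let $j=0$, and regard $\Psi$ as an element of $W$. By Lemma \ref{weil}(2), either $d\Psi=0$ in $W$, or $n$ is odd and $d\Psi=Q(\Omega)$ for a polynomial $Q$ of degree $(n+1)/2$. In the second case $Q$ is $G$--invariant, because $Q(\Omega)$ is closed in $W$. It vanishes on $\kk$, because $Q(\Omega)$ is exact. For odd $n$ the algebra $\kk$ contains a Cartan subalgebra of $\mathfrak{so}(n)$, so $Q=0$. Now apply Lemma \ref{weil}(1).

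{\it Proof of} (2). Project the decomposition in (1) onto twisted forms. Then $C$ changes sign under reflections of $\mathbb R^p$ and of $\mathbb R^q$. So $C=0$ unless $p$ and $q$ are even, in which case $C$ is divisible by the Pfaffians of both $\mathfrak{so}(p)$ and $\mathfrak{so}(q)$. Having degree $n/2$, it is the restriction of $c\,\Pf$, where $\Pf$ is the Pfaffian of $\mathfrak{so}(n)$ and $c$ is a constant. By Lemma \ref{weil}(1), $C(\bar\Omega)-c\,\Pf(\Omega)$ is the differential of a twisted form. We absorb $c\,\Pf(\Omega)$ into $u$ and apply Lemma \ref{weyl}(1).

{\it Proof of} (3). Twisted forms of degree $n-2$ vanish. Consider the part of $\Xi_P$ of a given positive $\theta$--degree. By Lemma \ref{vertical}, its component of highest vertical degree is $d_v$ of such a form, so this part is zero. The part $\Xi$ of $\theta$--degree zero is closed in $W$ by Lemma \ref{weil}(2), and $C_\Xi=0$ because of the factor $\phi$. It is therefore the differential of a twisted form of degree $n-2$, hence zero. Thus $\Xi_P=0$, and $P=0$ by Lemma \ref{indep}.
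\end{proof}

\section{Integral formulas}

A {\it local invariant} is a continuous $\widetilde K$--invariant function $F$ on $\cT\times\cR$. It defines a function on every Riemannian $n$--manifold with a $p$--dimensional distribution. If $F$ is only $K$--invariant, we call it an {\it oriented local invariant}. It defines a function when $D$ and $D^\perp$ are oriented.

For a polynomial $P(x,y,R_0,R_1,R_2)$ with partial derivatives $P_x,P_y,P_0,P_1,P_2$, define the local invariant
\begin{equation*}
\begin{split}
F_P=\tr\Big[&(x+y-R_1)P-2\phi\,(\delta_-R_1+\psi)P_x-2\phi\,(\delta_+R_1-\psi)P_y\\
&-\phi\,(\delta_+R_0-\delta_-R_1)(P_0-P_1)-\phi\,(\delta_-R_2-\delta_+R_1)(P_2-P_1)\Big].
\end{split}
\end{equation*}

\begin{theorem}\label{main1}
For every distribution on a Riemannian manifold $M$ and every polynomial $P$ we have $\dv Y_P=F_P$. If $M$ is closed, then
\begin{equation*}
\int_MF_P=0.
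\end{equation*}
\end{theorem}

\begin{proof}
We may assume that $P$ is homogeneous of degree $m$ with $2m+2\le n$, since for larger $m$ both sides vanish. Apply $d^\nabla$ to \eqref{Xi}. Since $d^\nabla\theta=0$ and $e_1\cdots e_n$ is parallel, \eqref{trace} gives
\begin{equation*}
(\dv Y_P)\,\vol=d\Xi_P=\tr\big(d^\nabla(\phi P)\big)\vol.
\end{equation*}
Now expand $d^\nabla(\phi P)=(d^\nabla\phi)P-\phi\,d^\nabla P$ by Lemma \ref{deriv}.
\end{proof}

There are no other formulas.

\begin{theorem}\label{main2}
Let $F$ be a local invariant.
\begin{enumerate}
\item The integral $\int_MF$ vanishes for every $p$--dimensional distribution on every closed Riemannian $n$--manifold if and only if $F=F_P$ for some $P\in\cP$. The polynomial $P$ is unique, so such $F$ form a space of dimension $N(p,q)$.
\item The integral $\int_MF$ is independent of the distribution on every closed Riemannian $n$--manifold if and only if $F=F_P+f(R)$, where $P\in\cP$ and $f$ is a continuous $O(n)$--invariant function on $\cR$.
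\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
For an oriented local invariant $F$ the following conditions are equivalent.
\begin{enumerate}
\item On every closed oriented Riemannian $n$--manifold, $\int_MF$ depends only on the metric and on the homotopy class of the oriented distribution.
\item For every metric on the torus $\mathbb T^n$, the integral of $F$ is the same for all oriented distributions homotopic to a constant one.
\item $F\,\vol=(d\Xi)(\omega,R)+C(\bar\Omega)+f(R)\vol$, where $\Xi$ is an invariant polynomial $(n-1)$--form, $C$ is an invariant polynomial of degree $n/2$ on $\kk$ (zero for odd $n$), and $f$ is continuous and $SO(n)$--invariant.
\end{enumerate}
\end{theorem}

We prove the two theorems together, after two lemmas. Let $L$ be the linearization of the curvature tensor at the Euclidean metric. It is a second order operator with constant coefficients. Recall that rotating a frame by a matrix function $k$ replaces the connection matrix $(\omega_{\mu\nu})$ by $dk\,k^{-1}+k(\omega_{\mu\nu})k^{-1}$.

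\begin{lemma}\label{blowup}
Every $(\omega,R)\in\cT\times\cR$ occurs at a point of $\mathbb T^n$, for some metric and some distribution homotopic to a constant one. If $F$ satisfies condition {\rm(2)} of Theorem \ref{main3}, then
\begin{equation}\label{null}
\int_{\mathbb R^n}\big(F(\omega+dX,R+Lh)-F(\omega,R+Lh)\big)=0
\end{equation}
for all $(\omega,R)$ and all smooth compactly supported maps $X:\mathbb R^n\to\m$ and $h:\mathbb R^n\to S^2V^*$.
\end{lemma}

\begin{proof}
Let $z$ be the standard coordinates on $\mathbb T^n$. Choose a metric $g$ which is Euclidean to first order at $0$ and has curvature $R$ there. Orthonormalize the coordinate frame and rotate it by $\exp X_0$, where $X_0:\mathbb T^n\to\m$ satisfies $X_0(0)=0$ and $dX_0(0)=\omega$. The first $p$ vectors of the resulting frame $e$ span the required distribution $D$.

For small $\varepsilon$ put $g_\varepsilon=g+\varepsilon^2h(z/\varepsilon)$. Apply the Gram--Schmidt process for $g_\varepsilon$ to $e$, which does not change $D$. Then rotate by $\exp(\varepsilon X(z/\varepsilon))$ to obtain a homotopic distribution $D_\varepsilon$. It differs from $D$ only on a ball of radius $O(\varepsilon)$. On this ball the volume density of $g_\varepsilon$ is $1+O(\varepsilon)$, and its curvature is $R+(Lh)(z/\varepsilon)+O(\varepsilon)$ in both frames. The elements of $\cT$ defined by $D$ and $D_\varepsilon$ are $\omega+O(\varepsilon)$ and $\omega+(dX)(z/\varepsilon)+O(\varepsilon)$. The integrals of $F$ for $(g_\varepsilon,D_\varepsilon)$ and $(g_\varepsilon,D)$ are equal. Divide their difference by $\varepsilon^n$ and let $\varepsilon\to0$.
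\end{proof}

\begin{lemma}\label{variation}
Let $F\,\vol=\Psi(\omega,R)+f_0(R)\vol$, where $\Psi$ is an invariant polynomial $n$--form and $f_0$ is continuous and $K$--invariant. Let $e$ be a frame adapted to $D$ on a ball in $M$. Assume that $\int_MF$ is unchanged by deformations of $D$ supported in this ball. Then, for $E\in\m$ and every pair $(\omega,R)$ attained in the frame $e$, the derivative $Ef_0$ exists at $R$ and
\begin{equation}\label{EL}
(Ef_0)(R)\,\vol=-(\iota_Ed\Psi)(\omega,R).
\end{equation}
\end{lemma}

\begin{proof}
Put $e^\tau=\exp(\tau E)e$ and write $(e^\tau)^*\iota_Ed\Psi=\ell(z,\tau)\vol$ at the point $z$. Let $\chi$ be a smooth function with compact support in the ball. By Cartan's formula and Stokes' theorem,
\begin{equation*}
\frac d{dt}\int(e^{t\chi})^*\Psi=\int\chi\,(e^{t\chi})^*\iota_Ed\Psi=\int\chi(z)\,\ell(z,t\chi(z))\,\vol.
\end{equation*}
In the last step the terms containing $d\chi$ drop out, because $\iota_E\iota_E=0$. Integrating over $0\le t\le1$, we see that the assumption gives $\int\Lambda(z,\chi(z))\vol=0$, where
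\begin{equation*}
\Lambda(z,\tau)=f_0\big(R(e^\tau(z))\big)-f_0\big(R(e(z))\big)+\int_0^\tau\ell(z,s)\,ds.
\end{equation*}
The function $\Lambda$ is continuous and $\Lambda(z,0)=0$. Letting $\chi$ tend boundedly to $\tau$ times the indicator function of an arbitrary smaller ball, we get $\Lambda=0$. Now differentiate at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Condition (3) implies (1) by Stokes' theorem, since $C(\bar\Omega)$ integrates to a characteristic number of the pair $D,D^\perp$. Clearly (1) implies (2).

Assume (2) and put $f_0=F(0,\cdot)$. By Lemma \ref{blowup} and Proposition \ref{appx}(1),
\begin{equation*}
F\,\vol=\Psi(\omega,R)+f_0(R)\vol
\end{equation*}
for a polynomial $n$--form $\Psi$, which is invariant by \eqref{faithful}. By Lemmas \ref{blowup} and \ref{variation}, \eqref{EL} holds for all $(\omega,R)$. We identify $U^n$ with a space of functions on $\cR$. Taking $\omega=0$ in \eqref{EL} shows that $Ef_0\in U^n$ for $E\in\m$. As $U^n$ is a finite--dimensional $G$--module, integration gives $f_0\circ\exp E-f_0\in U^n$. The elements $k\in G$ with $f_0\circ k-f_0\in U^n$ form a subgroup. It contains $K$ and $\exp\m$, so it is $G$. Hence $f_0$ differs from its $G$--average $f$ by an element of $U^n$. Adding this element to $\Psi$, we obtain
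\begin{equation}\label{decomp}
F\,\vol=\Psi(\omega,R)+f(R)\vol
\end{equation}
with a new invariant polynomial form $\Psi$.

Apply Lemma \ref{variation} to \eqref{decomp}. Since $Ef=0$, it follows from \eqref{EL} and \eqref{faithful} that $\iota_Ed\Psi=0$ for all $E\in\m$. Thus $d\Psi$ is a horizontal form of degree $n+1$, that is, $d\Psi=0$. Proposition \ref{closed}(1) gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In both parts sufficiency follows from Theorem \ref{main1}.

Assume that the integral does not depend on the distribution. Then \eqref{decomp} holds with $\Psi$ closed. As $F$ is $\widetilde K$--invariant, $f$ is $O(n)$--invariant and $\Psi$ is twisted. Proposition \ref{closed}(2) now proves (2).

Assume that the integral always vanishes. By (2) we may suppose that $F=f(R)$. Comparing the metrics $g$ and $g_\varepsilon$ in the proof of Lemma \ref{blowup}, we get
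\begin{equation}\label{null2}
\int_{\mathbb R^n}\big(f(R+Lh)-f(R)\big)=0.
\end{equation}
By Proposition \ref{appx}(2) and Lemma \ref{weyl}(4), $f=\sum_{2l\le n}c_l\tr R^l$. The product of a circle with an $(n-1)$--sphere of radius $\kappa^{-1/2}$ is parallelizable, so it carries a $p$--dimensional distribution. On it $\tr R^l$ is a positive multiple of $\kappa^l$ for $2l<n$, and is zero for $2l=n$. Varying $\kappa$, we get $c_l=0$ for $2l<n$.

It remains to consider even $n$ and $f\,\vol=c\,\Pf(\Omega)$. If $p$ and $q$ are even, the Gauss--Bonnet theorem for $S^p\times S^q$ gives $c=0$. If they are odd, $\Pf$ vanishes on $\kk$. Then Lemmas \ref{weil}(1) and \ref{weyl}(1) give $\Pf(\Omega)=d\Xi_P$ for some $P\in\cP$.

Finally, if $F_P=0$, then $d\Xi_P=0$ by \eqref{faithful}, and $P=0$ by Proposition \ref{closed}(3).
\end{proof}

\section{Consequences and special cases}

We first locate the known formulas in our family, and then treat manifolds of constant curvature.

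\subsection{The Walczak formula and the generalized Newton transformation}

For $P=R^m$, Theorem \ref{main1} reads
\begin{equation*}
\int_M\tr(R_1R^m)=\int_M\tr\big((x+y)R^m\big).
\end{equation*}
The case $m=0$ is \eqref{Wal}, because $\tr R_1=K(D,D^\perp)$.

Now recall the construction of \cite{AKN}. For $t=(t_\alpha)\in\mathbb R^q$ put $\xi=\sum t_\alpha e_\alpha$ and $A_\xi=\sum t_\alpha A_\alpha$. Let $T_0=1$ and $T_r=\sigma_r-T_{r-1}\circ A$ be the Newton transformations of an endomorphism $A$. For a multi--index $u$, the function $\sigma_u$ and the generalized Newton transformation $T_u$ are the coefficients of $t^u$ in $\sigma_{|u|}(A_\xi|_D)$ and $T_{|u|}(A_\xi|_D)$. With $1_\alpha$ denoting the unit multi--indices, put
\begin{equation*}
Y_u=\sum_{\alpha,\beta}T_{u-1_\alpha-1_\beta}(\nabla_{e_\alpha}e_\beta)^\top+\sum_\alpha\sigma_{u-1_\alpha}e_\alpha.
\end{equation*}
Let $\widehat{Y_u}$ be the mean of $Y_u$ over the orthonormal frames of $D^\perp$, or over the oriented ones if $q\ge2$. The formula in \cite[Theorem 5.2]{AKN} is the identity $\int_M\dv\widehat{Y_u}=0$, written out.

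\begin{proposition}\label{AKN}
If some entry of $u$ is odd, then $\widehat{Y_u}=0$. If $u=2v$ and $|v|=m+1$, then
\begin{equation*}
\widehat{Y_u}=-\binom{m+1}{v}\frac{Y_{x^m}}{2^mm!\,q(q+2)\cdots(q+2m)}.
\end{equation*}
\end{proposition}

\begin{proof}
The endomorphism $A_\xi$ of $TM$ takes values in $D$, and $A_\xi(\xi)=-(\nabla_\xi\xi)^\top$. Hence $\sum_{|u|=r}t^uY_u=T_{r-1}(A_\xi)(\xi)$. For a covector $\eta$ we have
\begin{equation*}
\eta\big(T_{r-1}(A_\xi)(\xi)\big)=\frac d{d\tau}\Big|_{\tau=0}\sigma_r(A_\xi+\tau\,\eta\otimes\xi).
\end{equation*}
So we have to average $\tr A_\xi^r/r!$ over the sphere $|\xi|=|t|$, and then differentiate each $A_\alpha$ in the direction $\eta\otimes e_\alpha$. The mean of $A_\xi^r$ is zero for odd $r$. For $r=2m+2$ it equals
\begin{equation*}
\frac{1\cdot3\cdots(2m+1)}{q(q+2)\cdots(q+2m)}\,|t|^{2m+2}x^{m+1},
\end{equation*}
as a polynomial in the commuting variables $A_\alpha$. The derivative of $x$ is $2\sum\eta\,e_\alpha A_\alpha=-2\eta\phi$. It remains to compare the coefficients of $t^u$.
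\end{proof}

Thus these formulas are the $\lceil p/2\rceil$ cases $P=x^m$, $2m<p$, of Theorem \ref{main1}. The remaining case in \cite{AKN} is $q=1$ with a chosen unit normal $e_n$. There $\iota_{Y_u}\vol$ is, up to a constant, the invariant polynomial form defined by $e_nA_n^{u-1}\theta^{n-u}$, and the formula falls under Theorem \ref{main3}.

\subsection{Arbitrary distributions on space forms}

Define the {\it mixed mean curvatures}
\begin{align*}
\sigma'_{a,b}&=\tr\delta_-(\phi x^{a-1}y^b)=\tr\big(x^ay^b+2b\,\phi\psi x^{a-1}y^{b-1}\big),&&a\ge1,\ b\ge0,\\
\sigma''_{a,b}&=\tr\delta_+(\phi x^ay^{b-1})=\tr\big(x^ay^b-2a\,\phi\psi x^{a-1}y^{b-1}\big),&&a\ge0,\ b\ge1.
\end{align*}
They are traces of forms of weight $(2a,2b)$. So they have degree $2a$ in the second fundamental form of $D$ and degree $2b$ in that of $D^\perp$. The function $\sigma'_{a,0}/(2a)!$ is the mean curvature $S_{2a}$ of \cite{BN,AW2}. Omitting terms with zero coefficient, here and below, we have
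\begin{equation}\label{mean}
a\,\sigma'_{a,b}+b\,\sigma''_{a,b}=(a+b)\tr(x^ay^b).
\end{equation}

\begin{lemma}\label{sigma}
The polynomial $\sigma'_{a,b}$ is nonzero exactly when $2a\le p$ and $2b<q$, and $\sigma''_{a,b}$ exactly when $2a<p$ and $2b\le q$. The nonzero ones are linearly independent.
\end{lemma}

\begin{proof}
Outside these ranges $\phi x^{a-1}y^b$, respectively $\phi x^ay^{b-1}$, vanishes because of its weight. Let $2\le2a\le p$ and $2b<q$. At $\omega^{2a,2b+1}$, formula \eqref{test} gives $\tr(x^ay^b)=(2a)!(2b)!$. If $b\ge1$, then also $\phi x^ay^{b-1}=0$ there, since only $2a$ of the vectors $e_i$ occur, and so $\sigma''_{a,b}=0$. By \eqref{mean}, $\sigma'_{a,b}\ne0$ at this point. The same argument applies with $D$ and $D^\perp$ exchanged. Different pairs $(a,b)$ give different bidegrees.
\end{proof}

Let $I$ be the set of pairs of nonnegative integers $(a,b)$ with $2a<p$ and $2b<q$, and let $I_m\subset I$ be given by $a+b=m$. Put
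\begin{equation*}
\lambda'_a=(p-2a)(q+2a),\qquad\lambda''_b=(q-2b)(p+2b).
\end{equation*}
Define $F_{0,0}=\sigma'_{1,0}+\sigma''_{0,1}-\kappa pq$ and, for the other $(a,b)\in I$,
\begin{equation*}
F_{a,b}=\sigma'_{a+1,b}+\sigma''_{a,b+1}-\frac{\kappa}{a+b}\big(a\lambda'_a\sigma'_{a,b}+b\lambda''_b\sigma''_{a,b}\big).
\end{equation*}

\begin{theorem}\label{spaceform}
Let $D$ be any $p$--dimensional distribution on a closed $n$--manifold $M$ of constant curvature $\kappa$. Then $\int_MF_{a,b}=0$ for $(a,b)\in I$. Conversely, let $F(\omega)$ be a local invariant which has the same integral for all distributions on $M$ homotopic to $D$. Then $F$ is a linear combination of $1$ and of the $F_{a,b}$ with $2a+2b+2<n$.
\end{theorem}

\begin{proof}
We show that $F_{x^ay^b}=F_{a,b}$ on $M$. Since $R_1=\kappa\theta'\theta''$, this is clear for $a=b=0$. In general $F_{x^ay^b}=\sigma'_{a+1,b}+\sigma''_{a,b+1}+\tr\bar d(\phi x^ay^b)$. By Lemma \ref{deriv},
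\begin{equation*}
\bar d(\phi x^ay^b)=-\kappa\big(\theta'\theta''x^ay^b+2a\,Z'(\delta_-\theta'')\theta'+2b\,Z''(\delta_+\theta')\theta''\big),
\end{equation*}
where $Z'=\phi x^{a-1}y^b$ and $Z''=\phi x^ay^{b-1}$. The form $Z'(\theta'')^{q-2b}(\theta')^{p-2a}$ has weight $(p-1,q+1)$, so it vanishes. Applying $\delta_-$ to it and using \eqref{trace}, we get $\tr(Z'\delta_-\theta'')=\tr\delta_-Z'=\sigma'_{a,b}$. Likewise $\tr(Z''\delta_+\theta')=\sigma''_{a,b}$. Therefore $-\tr\bar d(\phi x^ay^b)$ equals
\begin{equation*}
\kappa\big((p-2a)(q-2b)\tr(x^ay^b)+2a(p-2a)\sigma'_{a,b}+2b(q-2b)\sigma''_{a,b}\big).
\end{equation*}
Substituting \eqref{mean} gives $F_{x^ay^b}=F_{a,b}$, and Theorem \ref{main1} applies.

For the converse, note that any $\omega\in\cT$ is attained at a given point after a deformation of $D$ supported in a small ball. The proof of Lemma \ref{blowup} with $h=0$ then gives \eqref{null}, in which $R$ and $h$ play no role. By Proposition \ref{appx}(1), $F\,\vol$ is given by a twisted polynomial form $\Psi$ in $\theta_\mu$ and $\omega_{i\alpha}$. By Lemma \ref{variation} and \eqref{faithful}, $d\Psi$ vanishes when $\Omega_{\mu\nu}=\kappa\,\theta_\mu\wedge\theta_\nu$.

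Let $k>0$ be the degree of the polynomial $F$, and $\Psi_k$ the corresponding component of $\Psi$. Then $d_v\Psi_k=0$, and $k<n$ by Lemma \ref{weyl}(2). By Lemmas \ref{vertical} and \ref{weyl}(1), $\Psi_k=d_v\Xi_P$, where $P$ is a combination of the monomials $x^ay^b$ with $(a,b)\in I$ and $2a+2b+2=k$. Subtracting the same combination of the $F_{a,b}$ lowers the degree of $F$, and we conclude by induction.
\end{proof}

\subsection{The Brito--Langevin--Rosenberg theorem in any codimension}

If $p$ and $q$ are both odd, then the Euler form is exact, and a closed space form carrying $D$ is flat. Assume that this is not the case, and let $r_0$ be the smallest even number among $p$ and $q$. For $(a,b)\in I$ and $m\ge1$ put
\begin{equation*}
w_{a,b}=\frac{\binom{a+b}{a}}{\lambda'_1\cdots\lambda'_a\,\lambda''_1\cdots\lambda''_b},\qquad
\cH_m=\frac1{pq}\sum_{(a,b)\in I_{m-1}}w_{a,b}\big(\sigma'_{a+1,b}+\sigma''_{a,b+1}\big).
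\end{equation*}
For $q=1$ and $2m\le p$ we get $\cH_m=\sigma_{2m}/\binom{p/2}{m}$. In general $\cH_1=\tr(x+y)/pq$ and, if $p,q\ge3$,
\begin{equation*}
\cH_2=\frac1{pq}\left(\frac{\tr(x^2+xy-2\phi\psi)}{(p-2)(q+2)}+\frac{\tr(y^2+xy+2\phi\psi)}{(q-2)(p+2)}\right).
\end{equation*}

\begin{theorem}\label{thmH}
Let $D$ be any $p$--dimensional distribution on a closed $n$--manifold $M$ of constant curvature $\kappa$, where $p$ and $q$ are not both odd. Then
\begin{equation*}
\int_M\cH_m=\kappa^m\,\vol(M),\qquad 2\le2m\le r_0.
\end{equation*}
If $\kappa\ne0$, then every nonconstant homogeneous $\widetilde K$--invariant polynomial in $\omega$ whose integral over $M$ does not depend on $D$ is a multiple of one of these $\cH_m$.
\end{theorem}

\begin{proof}
We have $a\lambda'_aw_{a,b}=(a+b)w_{a-1,b}$ and $b\lambda''_bw_{a,b}=(a+b)w_{a,b-1}$, where $w$ with a negative index is zero. Hence, for $a+b\ge1$,
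\begin{equation}\label{wF}
w_{a,b}F_{a,b}=w_{a,b}\big(\sigma'_{a+1,b}+\sigma''_{a,b+1}\big)-\kappa\big(w_{a-1,b}\,\sigma'_{a,b}+w_{a,b-1}\,\sigma''_{a,b}\big).
\end{equation}
Let $2\le2m<r_0$ and sum \eqref{wF} over $I_m$. We claim that the last brackets add up to $pq\,\cH_m$. Indeed, a nonzero term $\sigma'_{a+1,b}$ of $\cH_m$ can be missing only if $2a+2=p$. Then $p$ is even and $p\le2m<r_0$, which is impossible. The same holds for $\sigma''$. So the sum is $pq(\cH_{m+1}-\kappa\cH_m)$. Moreover, $F_{0,0}=pq(\cH_1-\kappa)$. The first assertion follows from Theorem \ref{spaceform}.

Let $F$ be as in the second assertion. By Theorem \ref{spaceform}, $F=c+\sum t_{a,b}w_{a,b}F_{a,b}$, where we put $t_{a,b}=0$ outside $I$. Let $m$ be the largest value of $a+b$ with $t_{a,b}\ne0$. By Lemma \ref{sigma}, $F$ has degree $2m+2$. If $m=0$, it is a multiple of $\cH_1$. If $m\ge1$, its part of degree $2m$ must vanish. By \eqref{wF} and Lemma \ref{sigma}, this means that for $(a,b)\in I_{m-1}$
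\begin{equation}\label{t}
t_{a,b}=\kappa\,t_{a+1,b}\quad\text{if }2a+2\le p,\qquad
t_{a,b}=\kappa\,t_{a,b+1}\quad\text{if }2b+2\le q.
\end{equation}
Thus $t$ takes the same value at consecutive elements $(a+1,b)$ and $(a,b+1)$ of $I_m$. It is therefore a nonzero constant on $I_m$, and $F$ is a multiple of $\cH_{m+1}$.

Suppose that $2m+2>r_0$. By symmetry we may assume $r_0=p$. Put $a=p/2-1$ and $b=m-1-a\ge0$. Since $I_m$ is not empty, it contains $(a,b+1)$, whereas $(a+1,b)\notin I$. Then \eqref{t} gives $t_{a,b+1}=t_{a+1,b}=0$, a contradiction.
\end{proof}

\begin{cor}\label{rank}
Let $D$ be a distribution on a closed manifold of constant curvature $\kappa\ne0$, and let $\pi_D$ be the orthogonal projection onto $D$. Then the linear map $X\mapsto\nabla_X\pi_D$ has rank at least $r_0$ at some point.
\end{cor}

\begin{proof}
This rank is the dimension of the span of the covectors $\omega_{i\alpha}$. Where it is less than $r_0$, every wedge product of $r_0$ of them vanishes, and so does $\cH_{r_0/2}$. But the integral of $\cH_{r_0/2}$ is not zero.
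\end{proof}

The bound is attained by the horizontal distributions of the Hopf fibrations. For them $q\in\{1,3,7\}$, $r_0=p$, and the $\omega_{i\alpha}$ vanish on the fibers.

Finally, the second fundamental form of $D^\perp$ cannot be avoided in Theorem \ref{thmH}. In particular, the formula of Brito and Naveira fails for general $D^\perp$, and no other function of the shape operators of $D$ can replace $S_{2m}$ in it.

\begin{cor}
Let $q\ge2$ and let $M$ be a closed space form carrying a $p$--dimensional distribution. If a local invariant depends only on the second fundamental form of $D$, and its integral over $M$ does not depend on $D$, then it is constant.
\end{cor}

\begin{proof}
Write it as $c+\sum c_{a,b}F_{a,b}$ with $2a+2b+2<n$. Suppose that $c_{a,b}\ne0$ with $a+b$ maximal. By Lemma \ref{sigma}, $\sigma''_{a,b+1}$ must vanish identically, and so must $\sigma'_{a+1,b}$ if $b\ge1$. The first condition gives $q=2b+1$, hence $b\ge1$. The second then gives $p=2a+1$. This contradicts $2a+2b+2<n$.
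\end{proof}

\section{Appendix -- Null Lagrangians in Euclidean space}

We use the classical fact that, for $N\le n$, the ideal of polynomials vanishing on the complex $n\times N$ matrices of rank less than $N$ is generated by the maximal minors \cite{We,BV}. It suffices to check the vanishing on real matrices, since the matrices of rank less than $N$ are the products of an $n\times(N-1)$ matrix and an $(N-1)\times N$ matrix.

\begin{proposition}\label{appx}
\begin{enumerate}
\item Let $F$ be a continuous function on $\cT\times\cR$ satisfying \eqref{null} for all $\omega,R,X,h$. Then $(F(\omega,R)-F(0,R))\vol=\Psi(\omega,R)$ for a polynomial $n$--form $\Psi$.
\item Let $f$ be a continuous function on $\cR$ satisfying \eqref{null2} for all $R,h$. Then $f\,\vol\in U^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1). The assumption is preserved by translations of $(\omega,R)$, hence by mollification. The conclusion places $F-F(0,\cdot)$ in a fixed finite--dimensional space, so it passes to pointwise limits. We may therefore assume that $F$ is smooth.

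Fix $k\ge1$, $l\ge0$ and a point $(\omega,R)$. Let $\mathcal D$ be the derivative of $F$ at this point, of order $k$ in $\omega$ and of order $l$ in $R$, extended to be complex multilinear. Differentiating \eqref{null} with respect to $X$ and $h$ gives
\begin{equation}\label{multi}
\int_{\mathbb R^n}\mathcal D(dX_1,\ldots,dX_k,Lh_1,\ldots,Lh_l)=0.
\end{equation}
Take $E_r\in\m$ and real covectors $\xi_r,\zeta_s,\eta_s$. Put $\gamma_s=\zeta_s\wedge\eta_s$ and
\begin{equation*}
\Phi=\mathcal D(\xi_1\otimes E_1,\ldots,\xi_k\otimes E_k,\gamma_1\otimes\gamma_1,\ldots,\gamma_l\otimes\gamma_l).
\end{equation*}
We claim that $\Phi=0$ whenever the $N=k+2l$ covectors $\xi_r,\zeta_s,\eta_s$ are linearly dependent.

Assume first that $\sum\xi_r+\sum\zeta_s=0$. Write $\mathbf e_\xi(z)=\exp(\sqrt{-1}\,\xi(z))$. The coordinate formula for the curvature gives
\begin{equation*}
L(\mathbf e_\zeta\,\eta\otimes\eta)=\tfrac12\,\mathbf e_\zeta\,(\zeta\wedge\eta)\otimes(\zeta\wedge\eta).
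\end{equation*}
Choose a nonzero cut--off function $\chi\ge0$, and put
\begin{equation*}
X_r=\tau^{-1}\chi\,\mathbf e_{\tau\xi_r}E_r,\qquad h_s=\tau^{-2}\chi\,\mathbf e_{\tau\zeta_s}\,\eta_s\otimes\eta_s
\end{equation*}
in \eqref{multi}. The exponentials cancel. Letting $\tau\to\infty$, we get $\Phi\int\chi^{k+l}=0$.

Next, assume that $\sum c_r\xi_r+\sum(c'_s\zeta_s+c''_s\eta_s)=0$ with all coefficients nonzero. Replacing $\xi_r$ by $c_r\xi_r$ and $\zeta_s$ by $c'_s\zeta_s+c''_s\eta_s$ multiplies $\Phi$ by a nonzero number and leads to the first case. Every dependent system is a limit of such systems: perturb the coefficients of a relation, and solve for a covector whose coefficient was not zero. This proves the claim.

The tensors $\xi\otimes E$ span $\cT$. The tensors $\gamma\otimes\gamma$ with $\gamma$ decomposable span $\cR$, because sectional curvatures determine the curvature tensor. Hence $\mathcal D=0$ at every point if $N>n$, and $F-F(0,\cdot)$ is a polynomial.

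Now let $N\le n$ and take $(\omega,R)=(0,0)$. By the claim and the fact recalled above,
\begin{equation*}
\Phi=\big\langle\xi_1\wedge\ldots\wedge\xi_k\wedge\gamma_1\wedge\ldots\wedge\gamma_l,\;C\big\rangle,
\end{equation*}
where $C$ is a polynomial in the covectors with values in $\Lambda^NV$. We may choose it multilinear in the $E_r$. The function $\Phi$ is linear in each $\xi_r$ and quadratic in each $\zeta_s$ and $\eta_s$. Passing to a homogeneous component, we may assume that $C$ is independent of the $\xi_r$ and linear in each $\zeta_s$ and $\eta_s$. Exchanging $\zeta_s$ and $\eta_s$ preserves $\Phi$ and reverses $\gamma_s$, so we may antisymmetrize $C$ in each such pair. Thus $C=C(E_1,\ldots,E_k,\gamma_1,\ldots,\gamma_l)$ is multilinear.

By multilinearity, $\mathcal D(\omega,\ldots,\omega,R,\ldots,R)$ is a sum of wedge products of $k$ forms $\omega_{i\alpha}$ and $l$ forms $\Omega_{\mu\nu}$, each paired with a constant $N$--vector. Such a pairing, multiplied by $\vol$, is the wedge product with a constant $(n-N)$--form. Summing the Taylor terms proves (1).

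Part (2) follows from the same argument with $k=0$ and $l\ge1$.
\end{proof}

\end{document}
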